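\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{ThmIntro}{Theorem}
\newtheorem{CorIntro}[ThmIntro]{Corollary}
\newtheorem{PropIntro}[ThmIntro]{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\GG}{\mathbf G}
\newcommand{\NN}{\mathbf N}
\newcommand{\UU}{\mathbf U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\Supp}{Supp}

\title[F\o lner pairs in triangular groups]{Controlled F\o lner pairs in closed subquotients of triangular groups}
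\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every closed compactly generated solvable linear group over a finite product of local fields has finite Assouad--Nagata dimension for its own word metric. Consequently, these groups and their quotients have controlled F\o lner pairs, and their $L^p$-isoperimetric profile inside balls is linear. No assumption is made on the characteristic, on unimodularity or on distortion. This strengthens a theorem of Tessera and answers one of his questions. We also show that the profile inside balls is not monotone under passing to subgroups, and that its linearity is not preserved by extensions.
\end{abstract}

\maketitle

\section{Introduction}

Tessera \cite{T} proved that the $L^p$-isoperimetric profile is at least logarithmic for a large class of amenable groups, built from closed subgroups of the groups $T(d,k)$ of upper triangular matrices over local fields. For $T(d,k)$ itself he obtained more: almost invariant functions can be found inside balls of linear radius. Passing to a distorted subgroup preserves the bound on the volume of their supports, but loses the bound on the radius. He asked whether the radius can nevertheless be controlled in every closed subquotient of a triangular group over a finite product of local fields. We show that it can.

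\subsection*{Notation and basic definitions}

Let $G$ be a compactly generated locally compact group, $\mu$ a left Haar measure, and $S$ a compact symmetric generating neighborhood of $1$. For $1\le p\le\infty$ and $E\subset G$, let $J_p(E)$ be the supremum of
$$\frac{\|f\|_p}{\sup_{s\in S}\|f-\lambda(s)f\|_p},\qquad \lambda(s)f=f(s^{-1}\,\cdot\,),$$
over nonzero functions $f$ supported in $E$. The isoperimetric profile is $j_{G,p}(v)=\sup_{\mu(E)\le v}J_p(E)$, and the profile inside balls is $J^b_{G,p}(n)=J_p(S^n)$. We write $f\preceq g$ if $f(t)=O(g(Ct))$ for some $C$, and $f\approx g$ if also $g\preceq f$. If $G$ is not compact, then $J^b_{G,p}(t)\preceq t$. Balls grow at most exponentially, so $J^b_{G,p}(t)\succeq t$ implies $j_{G,p}(t)\succeq\log t$.

By \emph{F\o lner pairs} \cite{CGP} we mean pairs $(F_n,S^nF_n)$, $n\geq 1$, where $F_n$ is compact, contains $1$, and satisfies
$$\mu(S^nF_n)\le C\mu(F_n)$$
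with $C$ independent of $n$. They are \emph{controlled} \cite{T0} if $F_n\subset S^{Cn}$.

A metric space has \emph{finite Assouad--Nagata dimension} (always meant at large scale) if there are $k$ and $C$ with the following property. For every $n\ge1$, the space is covered by $k+1$ families of sets of diameter at most $Cn$, and distinct sets of one family are at distance greater than $n$.

We call \emph{triangular group} a finite direct product of groups of two kinds:
\begin{itemize}
\item $T(d,k)$, where $k$ is any local field, archimedean or not;
\item $\Aut(\cT,\xi)$, the stabilizer of an end $\xi$ in the automorphism group of a locally finite regular tree $\cT$.
\end{itemize}
These groups are amenable. The tree factors allow non-linear subgroups, such as $F\wr\Z$ for an arbitrary finite group $F$.

\subsection*{Main results}

\begin{ThmIntro}\label{dim}
Every closed compactly generated subgroup of a triangular group has finite Assouad--Nagata dimension with respect to its own word metric.
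\end{ThmIntro}

\begin{ThmIntro}\label{main}
Let $G$ be a compactly generated quotient of a closed subgroup of a triangular group. Then $G$ has controlled F\o lner pairs. If $G$ is not compact, then for all $1\le p\le\infty$,
$$J^b_{G,p}(t)\approx t.$$
The same holds for every group obtained from such groups by repeatedly taking finite products, quotients, and amenable groups that embed quasi-isometrically in a group already obtained.
\end{ThmIntro}

By the Lie--Kolchin theorem, a solvable linear group is virtually triangular over a finite extension of the field. A finitely generated linear group over a global field is discrete over a finite product of completions, and is virtually solvable if it is amenable, by the Tits alternative. Hence:

\begin{CorIntro}
Let $G$ be a closed compactly generated solvable subgroup of $GL(d,A)$, where $A$ is a finite product of local fields, or a finitely generated amenable linear group over a global field. Then $G$ has finite Assouad--Nagata dimension, and all its quotients have controlled F\o lner pairs.
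\end{CorIntro}

Linearity of $J^b_{G,p}$ was proved in \cite{T0} for connected amenable Lie groups, polycyclic groups, lamplighter groups and solvable Baumslag--Solitar groups. It was extended in \cite{T} to $T(d,k)$, and to quotients of solvable $q$-adic algebraic groups and of closed subgroups of amenable Lie groups. The closest result known to us is due to Cornulier and Tessera \cite{CT}. They treat a class of groups modelled on products of algebraic groups in characteristic zero, and deduce the case of finitely generated solvable groups of finite Pr\"ufer rank by means of a cocompact hull. Over non-archimedean fields we use no hull and no comparison with the ambient metric. We produce short words directly in the subgroup, which is what allows arbitrary closed subgroups in positive characteristic.

Finite Assouad--Nagata dimension was proved for connected Lie groups and polycyclic groups by Higes and Peng \cite{HP}, and we use their theorem. For finitely generated amenable groups, Erschler and Mitrofanov \cite{EM}, extending work of Nowak \cite{N}, showed that it implies the existence of controlled F\o lner pairs.

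\subsection*{Applications to compression and random walks}

Let $G$ be a noncompact group as in Theorem~\ref{main}, let $1<p<\infty$, and let $f$ be nondecreasing with $\int_1^\infty (f(t)/t)^p\,dt/t<\infty$. By \cite[Theorem~10]{T0}, linearity of the profile gives a cocycle in the regular representation on $L^p(G)$ with compression $\succeq f$. So the equivariant $L^p$-compression rate of $G$ is $1$. If $G$ is finitely generated, controlled F\o lner pairs also imply that simple random walks on $G$ are diffusive and that $G$ has Shalom's property $H_{FD}$; see \cite[Section~4]{EM} for these implications and their sources.

\subsection*{Some remarks about the class GES}

The class GES of \cite{T} is generated by the unimodular closed compactly generated subgroups of the groups $T(d,k)$, under finite products, quotients, unimodular closed compactly generated subgroups, and quasi-isometries. The last operation must be understood among amenable groups, since the affine group of $\R$ is quasi-isometric both to a quotient of Sol and to $SL(2,\R)$. The main theorem of \cite{T} states that $j_{G,p}(t)\succeq\log t$ on this class, and it is conjectured there that all its members have controlled F\o lner pairs.

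Closed subquotients of triangular groups are stable under the first three operations. Theorem~\ref{main} therefore proves the conjecture for every GES group whose construction does not take a \emph{distorted subgroup after a quasi-isometry}. We do not settle that remaining case, where we have only the following bound.

\begin{ThmIntro}\label{ges}
Every closed compactly generated subgroup $G$ of a GES group has F\o lner pairs with $F_n\subset S^{Cn^2}$. In particular $J^b_{G,p}(t)\succeq\sqrt t$ for all $1\le p\le\infty$.
\end{ThmIntro}

It is also asked in \cite{T} whether the profile inside balls can only increase on passing to a subgroup, and whether the classes under consideration are stable under extensions. Both answers are negative.

\begin{PropIntro}\label{examples}
Let $1\le p<\infty$.
\begin{itemize}
\item[(a)] The Houghton groups $\cH_2<\cH_3$ satisfy $J^b_{\cH_2,p}(t)\preceq\sqrt t$ and $J^b_{\cH_3,p}(t)\succeq t/\log t$.
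\item[(b)] There is an extension $G$ of two finitely generated discrete subgroups of $T(6,\mathbf F_2(\!(x)\!))$ with $j_{G,p}(t)\preceq\sqrt{\log t}$. Thus neither GES nor the class of groups with linear profile inside balls is stable under extensions.
\end{itemize}
\end{PropIntro}

\subsection*{Open problems}

By the proof of Theorem~\ref{ges}, a positive answer to the following question would complete the proof of the conjecture.

\begin{que}
Suppose that $G$ has F\o lner pairs such that $F_n$ is covered by $e^{Cn}$ right translates of $S$. Does $G$ have controlled F\o lner pairs?
\end{que}

\section{Organization of the paper}

\begin{itemize}
\item Section~\ref{prelim} expresses F\o lner pairs in metric terms and gives their stability properties, without unimodularity.
\item Section~\ref{words} contains the main argument. We move the entries of an iterated commutator independently over a box. A volume count shows that boundedly many segments in the box already generate everything, up to a compact error. Along one segment, a product of commutators collapses to a single commutator of linear length.
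\item Section~\ref{closed} proves Theorems~\ref{dim}, \ref{main} and~\ref{ges}.
\item Section~\ref{counter} proves Proposition~\ref{examples}.
\end{itemize}
Throughout, $n\geq1$ is the scale. The letter $C$ and the constants in $O(\cdot)$ never depend on $n$, and $C$ may change from line to line.

\section{Preliminaries: F\o lner pairs as a metric property}\label{prelim}

In this section $G$ carries the right-invariant word metric, so that $S^nF$ is the $n$-neighborhood of $F$. Inversion is an isometry onto the left-invariant metric.

Given F\o lner pairs, the function $f=\max(0,n-d(\cdot,F_n))$ equals $n$ on $F_n$. For $s\in S$, the function $|f-\lambda(s)f|$ is at most $1$ and vanishes outside $S^nF_n$. Hence, for all $1\le p\le\infty$,
\begin{equation}\label{test}
J_p(S^nF_n)\ge n/C.
\end{equation}

Let $\ent(F)$ be the logarithm of the least number of sets $Sx$ needed to cover $F$. Below, $\sigma$ stands for one of $\diam$, $\sqrt{\diam}$ and $\ent$. Each is monotone and invariant under right translations. Since $S^2\subset SY$ for some finite $Y$, we have $\sigma(SF)\le\sigma(F)+C$ and $\ent(F)\le C\diam(F)$.

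The next definition is a quantitative form of the metric sparsification property of \cite{CTWY}.

\begin{defn}
The group $G$ has property $(P_\sigma)$ if there is $C$ such that, for every $n$ and every nonzero finitely supported measure $\nu$ on $G$, some nonempty $F\subset\Supp\nu$ satisfies
$$\sigma(F)\le Cn\qquad\text{and}\qquad\nu(S^nF)\le C\nu(F).$$
\end{defn}

\begin{lem}\label{metric}
$G$ has F\o lner pairs with $\sigma(F_n)=O(n)$ if and only if it is amenable and has $(P_\sigma)$.
\end{lem}

\begin{proof}
Suppose that such pairs exist. Then $G$ is amenable by \eqref{test}. For compact $E$ we have $\int\nu(Eg^{-1})\,d\mu(g)=\nu(G)\mu(E)$. So some $g$ satisfies $\nu(S^nF_ng^{-1})<2C\nu(F_ng^{-1})$, and we take $F=F_ng^{-1}\cap\Supp\nu$.

Conversely, amenability provides a compact set $\Phi$ with $0<\mu(S^{n+1}\Phi)\le2\mu(\Phi)$ \cite{EG}. Partition $\Phi$ into finitely many Borel sets $B_x\subset Sx$ with $x\in\Phi$, and let $\nu=\sum\mu(B_x)\delta_x$. Apply $(P_\sigma)$ at scale $2n+2$ to get a set $E_1$, restrict $\nu$ to the complement of $S^{2n+2}E_1$, and repeat until no mass is left. The resulting sets satisfy $\sum\nu(E_j)\ge\mu(\Phi)/C$, and the sets $S^{n+1}E_j\subset S^{n+1}\Phi$ are disjoint. As $\mu(SE_j)\ge\nu(E_j)$,
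$$\sum_j\mu(S^nSE_j)\le2\mu(\Phi)\le2C\sum_j\mu(SE_j).$$
A right translate of one of the sets $SE_j$ is the required $F_n$.
\end{proof}

\begin{lem}\label{stability}\leavevmode
\begin{itemize}
\item[(a)] Finite Assouad--Nagata dimension implies $(P_{\diam})$.
\item[(b)] $(P_{\diam})$ passes to quasi-isometrically embedded groups, and $(P_{\ent})$ passes to coarsely embedded groups.
\item[(c)] The existence of F\o lner pairs with $\sigma(F_n)=O(n)$ passes to finite products and to quotients.
\item[(d)] $(P_{\ent})$ implies $(P_{\sqrt{\diam}})$.
\end{itemize}
\end{lem}

\begin{proof}
(a) This is the pigeonhole argument of \cite{EM}. At scale $2n$, one of the $k+1$ families carries mass at least $\nu(G)/(k+1)$. The $n$-neighborhoods of its members are disjoint, so some member $F$ of positive mass has $\nu(S^nF)\le(k+1)\nu(F)$.

(b) The embedding $\phi$ is $L$-Lipschitz for some integer $L$. Apply the property to $\phi_*\nu$ at scale $Ln$, and take the preimage of the resulting set in $\Supp\nu$. Preimages of unit balls have uniformly bounded diameter, so $\ent$ increases by at most a constant. If $\phi$ is a quasi-isometric embedding, the diameter remains $O(n)$.

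(c) For products, take products of the sets $F_n$. Let $\pi:G\to Q=G/K$ be a quotient. For compact $E\subset G$ put $\phi_E(gK)=\mu_K(K\cap g^{-1}E)$. This function is upper semicontinuous, and $\int_Q\phi_E=\mu(E)$ for suitably normalized left Haar measures. For $\tau>0$, the compact set $E_\tau=\{\phi_{F_n}\ge\tau\}$ lies in $\pi(F_n)$, and $\pi(S)^nE_\tau\subset\{\phi_{S^nF_n}\ge\tau\}$. Thus
$$\int_0^\infty\mu_Q(\pi(S)^nE_\tau)\,d\tau\le\mu(S^nF_n)\le C\int_0^\infty\mu_Q(E_\tau)\,d\tau,$$
and a right translate of some $E_\tau$ works.

(d) We use the classical ball-growing argument (see \cite{Aw}). Let $F$ be given by $(P_{\ent})$, so that it is covered by $M\le e^{Cn}$ unit balls. Start with $E=F$. As long as $\nu(E)\ge\nu(F)/2$, choose $x$ with $\nu(E\cap Sx)\ge\nu(F)/2M$, and put $E_i=E\cap S^{1+2ni}x$. For some $i\le\log_2(2M)$ we have $\nu(E_{i+1})\le2\nu(E_i)$. Select $E_i$, remove $E_{i+1}$ from $E$, and continue.

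The selected sets have diameter $O(n^2)$ and total mass at least $\nu(F)/4$. Their $n$-neighborhoods are disjoint subsets of $S^nF$. So one of them, say $F'$, satisfies $\nu(S^nF')\le4C\nu(F')$.
\end{proof}

\section{Short words in totally disconnected triangular groups}\label{words}

From now on, $A$ is a finite product of non-archimedean local fields, $\cO$ is the product of their valuation rings, and $\varpi\in\cO$ is a tuple of uniformizers. Let $U<T(d,A)$ be the unipotent subgroup. It is the increasing union of the compact open subgroups
$$U_n=\{u\in U:\ u_{ij}\in\varpi^{-(j-i)n}\cO\text{ for all }i<j\},$$
and $[U_n:U_0]\le e^{Cn}$.

\subsection{From boxes to segments}

Call a function $\Z^m\to A$ \emph{recurrent} if its translates span a finitely generated $A$-module. Recurrent functions form an $A$-algebra. For $t\in GL(d,A)$, it contains the entries of $\alpha\mapsto t^{\pm\alpha_i}$. A map $\Z^m\to U$ is recurrent if its entries are. A \emph{segment} is a set $\{\kappa,\kappa+e,\dots,\kappa+Je\}$, where $e$ is one of the standard basis vectors $e_i$.

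\begin{lem}\label{segments}
Let $f:\Z^m\to U$ be recurrent. There are a constant $C$, a compact set $\Omega\subset U$, and for every $n$ a union $\Sigma\subset[-Cn,Cn]^m$ of at most $C$ segments, with the following property. Every element of the group $\langle f([-n,n]^m)\rangle$ is a product $uw\omega$, where
\begin{itemize}
\item $u$ lies in the derived subgroup of $\langle f(\Sigma)\rangle$;
\item $w$ is a word of length at most $Cn$ in $f(\Sigma)^{\pm1}$;
\item $\omega\in\Omega$.
\end{itemize}
\end{lem}

The second step below is in the spirit of the coding arguments used for $\Z^m$-actions in symbolic dynamics \cite{BL}.

\begin{proof}
\emph{Step 1: a group on which $\Z^m$ acts.} Put $f_\alpha=f(\cdot+\alpha)$. For $E\subset\Z^m$, let $\cD(E)$ be the group of maps $\Z^m\to U$ generated under pointwise multiplication by the $f_\alpha$ with $\alpha\in E$. Translations act by automorphisms on $\cD=\cD(\Z^m)$.

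Let $\mathcal F$ be the $A$-module spanned by the products of at most $d-1$ translates of entries of $f$. It is finitely generated and translation invariant. By unipotence, it contains the entries of all elements of $\cD$. Since $\mathcal F$ is a finite product of finite-dimensional vector spaces, there is a finite set $B\subset\Z^m$ containing $0$ such that restriction to $B$ is injective on $\mathcal F$. Evaluation at any point is then an $A$-linear combination of the evaluations at points of $B$. Apply this to the points of the sets $B\pm e_i$ and translate. We obtain an integer $n_1$ such that, for neighbors $\alpha,\alpha'\in\Z^m$, all $\phi\in\cD$ and all $l\ge0$,
\begin{equation}\label{step}
\phi(B-\alpha)\subset U_l\quad\Longrightarrow\quad\phi(B-\alpha')\subset U_{l+n_1}.
\end{equation}

Fix $n_0$ with $f(B)\subset U_{n_0}$, and put
$$\cV_\alpha=\{\phi\in\cD:\ \phi(B-\alpha)\subset U_{n_0}\},\qquad\cV(E)=\langle\cV_\alpha:\alpha\in E\rangle.$$
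Then $\cV_\alpha$ is the translate of $\cV_0$ by $\alpha$, and it contains $f_\alpha$. Let $Q=[-n,n]^m$. By \eqref{step}, the elements of $\cV(Q)$ map $B$ into $U_{n_0+mnn_1}$. Therefore
\begin{equation}\label{index}
[\cV(Q):\cV_0]\le[U_{n_0+mnn_1}:U_{n_0}]^{|B|}\le e^{Cn}.
\end{equation}
In particular, there is a finite set $Y\subset\cD$ whose translates $Y_\alpha$ satisfy
\begin{equation}\label{push}
\cV_\alpha\subset Y_\alpha\cV_{\alpha'}\qquad\text{for all neighbors }\alpha,\alpha'.
\end{equation}

\emph{Step 2: a relation in each coordinate plane.} Order $\Z^m$ lexicographically. We claim that for $i<j$ there is a finite set $E_{ij}\subset\Z e_i+\Z e_j$ of negative vectors with $\cV_0\subset\cV(E_{ij})$. If not, run through the square $[0,n]^2$ of this plane in increasing order. By translation invariance, no $\cV_\alpha$ with $\alpha\neq0$ is contained in the group generated by its predecessors. The index over $\cV_0$ thus at least doubles at each step, and ends up at least $2^{n^2}$. This contradicts \eqref{index} for large $n$.

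Choose $R\ge1$ such that all $E_{ij}$ lie in $[-R,R]^m$ and $Y\subset\cD([-R,R]^m)$. Let $\Sigma_0$ be the set of points of $Q$ having at most one coordinate in $[-n+R,n-R]$. It is a union of at most $m(2R)^{m-1}$ segments. If $\alpha\in Q\setminus\Sigma_0$, then $\alpha+E_{ij}\subset Q$ for some $i<j$. So $\cV_\alpha$ lies in the group generated by the $\cV_\kappa$ with $\kappa\in Q$ and $\kappa<\alpha$. By induction,
$$\cV(Q)=\cV(\Sigma_0).$$

\emph{Step 3: moving the error to the origin.} Enlarge $\Sigma_0$ to a connected union $\Sigma_1\subset Q$ of $O(1)$ segments, containing $0$. Let $\Sigma_2$ and $\Sigma$ be the neighborhoods of $\Sigma_1$ of radii $R$ and $2R$ for the sup norm. They too are connected unions of $O(1)$ segments.

By \eqref{push}, the set $\cD(\Sigma_2)\cV_\alpha$ does not depend on $\alpha\in\Sigma_1$. It is therefore stable under right multiplication by all these groups $\cV_\alpha$, and
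$$\cD(Q)\subset\cV(Q)=\cV(\Sigma_1)\subset\cD(\Sigma_2)\cV_0.$$
Choose a closed walk $0=\alpha_0,\alpha_1,\dots,\alpha_L=0$ in $\Sigma_2$ visiting every point, with $L\le2|\Sigma_2|=O(n)$. Modulo the derived subgroup $\cD(\Sigma_2)'$, an element of $\cD(\Sigma_2)$ is an ordered product of powers of the $f_{\alpha_i}$. Applying \eqref{push} from left to right gives
$$\cD(Q)\subset\cD(\Sigma_2)'\,\cV_{\alpha_0}\cdots\cV_{\alpha_L}\subset\cD(\Sigma_2)'\,Y_{\alpha_0}\cdots Y_{\alpha_{L-1}}\cV_0.$$
Each element of $Y_{\alpha_i}$ is a word of bounded length in the $f_\alpha^{\pm1}$ with $\alpha\in\Sigma$. Evaluation at $0$ now proves the lemma, with $\Omega=U_{n_0}$.
\end{proof}

\subsection{The length estimate}

Let $\GG=T(d,A)\times\prod_i\Aut(\cT_i,\xi_i)$. An element of $\Aut(\cT,\xi)$ either translates along a line ending at $\xi$, or is \emph{elliptic}: it fixes a vertex, and hence the ray from that vertex to $\xi$. The elliptic elements form an open normal subgroup with cyclic quotient. Let $\UU<\GG$ be the product of $U$ and of these subgroups. It is closed and contains $[\GG,\GG]$.

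Fix $t_1,\dots,t_r\in\GG$, with $r\ge1$, and put $\Theta=\{1,t_1^{\pm1},\dots,t_r^{\pm1}\}$. Fix a finite symmetric set $X\subset\UU$ containing the commutators of all pairs of elements of $\Theta$. Define
$$D_n=\langle gXg^{-1}:g\in\Theta^n\rangle,\qquad D=\bigcup_nD_n.$$
No closures are taken here. Let $\Gamma=D\rtimes\mathsf F$, where $\mathsf F$ is the free group on the letters $t_i$, acting by conjugation. Let $\|\cdot\|$ be the word length on $\Gamma$ for the finite generating set $X\cup\Theta$.

Let $V<\GG$ be a compact open subgroup, let $\Delta=D\cap V$, and let $\ell$ be the word length on $\Gamma$ for $X\cup\Theta\cup\Delta$. A subset of $D$ that is relatively compact in $\GG$ meets finitely many cosets of $\Delta$, so $\ell$ is bounded on it. In particular, changing $V$ changes $\ell$ by at most a bounded factor.

Since $\Gamma$ commensurates $\Delta$, there is a finite set $Y\subset\Gamma$ with $\Delta s\subset Y\Delta$ for all $s\in X\cup\Theta$. Pushing the letters from $\Delta$ to the right, we see that every $w\in D$ can be written
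\begin{equation}\label{coset}
w=w'v,\qquad w'\in D,\quad\|w'\|\le C\ell(w),\quad v\in\Delta.
\end{equation}

\begin{prop}\label{short}
There is $C$ such that $\ell(w)\le Cn$ for all $n$ and all $w\in D_n$.
\end{prop}

\begin{proof}
\emph{The case $\GG=T(d,A)$.} For $\alpha\in\Z^r$ and $x\in X$, put $t^\alpha=t_1^{\alpha_1}\cdots t_r^{\alpha_r}$ and $x(\alpha)=t^\alpha x(t^\alpha)^{-1}$. A word $g$ of length at most $n$ in $\Theta$, with exponent sums $\alpha$, can be sorted into $t^\alpha$ by cancellations and exchanges of adjacent letters. Each exchange multiplies it on the left by a conjugate of a commutator of two letters, with conjugator in $\Theta^n$. So $g\in D_nt^\alpha$ in $\GG$, and
\begin{equation}\label{sort}
gxg^{-1}\equiv x(\alpha)\pmod{[D_n,D_n]}.
\end{equation}

Write $\gamma_c$ for the terms of the lower central series. We prove by descending induction on $c$ that $\ell=O(n)$ on $\gamma_c(D_n)$. This is trivial for $c\ge d$, since $D\subset U$. Assume it for $c+1$.

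Recall that in any group $P$, the $c$-fold commutator induces a multi-additive map from $(P/\gamma_2P)^c$ to $\gamma_cP/\gamma_{c+1}P$ whose image generates the target. For $\mathbf x=(x_1,\dots,x_c)\in X^c$, define
$$f_{\mathbf x}:(\Z^r)^c\to U,\qquad f_{\mathbf x}(\alpha^1,\dots,\alpha^c)=[x_1(\alpha^1),\dots,x_c(\alpha^c)].$$
These finitely many maps are recurrent. Let $n'$ be a large fixed multiple of $n$, so that all conjugators below lie in $\Theta^{n'}$. Put $K=\gamma_{c+1}(D_{n'})$. By the induction hypothesis, $\ell=O(n)$ on $K$.

By \eqref{sort}, an element of $\gamma_c(D_n)$ is the product of an element of $K$ and of one element of $\langle f_{\mathbf x}([-n,n]^{rc})\rangle$ for each $\mathbf x$. Write such a factor as $uw\omega$ by Lemma~\ref{segments}. Then $u\in\gamma_{2c}(D_{n'})\subset K$, and $\ell(\omega)=O(1)$ because $\omega\in D\cap\Omega$. Modulo $K$, the letters of $w$ commute and can be grouped by segments. It remains to bound the length of a product
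$$z=\prod_{j=0}^Jf_{\mathbf x}(\kappa+je)^{k_j},\qquad\text{where }|\kappa|,\ J,\ \sum_j|k_j|\ \text{ are }O(n).$$

Write $\kappa=(\kappa^1,\dots,\kappa^c)$, and suppose that $e$ is the $i$-th basis vector of the $a$-th copy of $\Z^r$. Put
$$y=t^{\kappa^a}\,x_a^{k_0}\,t_i\,x_a^{k_1}\,t_i\cdots t_i\,x_a^{k_J}\,t_i^{-J}\,(t^{\kappa^a})^{-1}.$$
This word has trivial image in $\mathsf F$, so $y\in D$ and $\|y\|=O(n)$. By \eqref{sort}, $y$ is congruent to $\prod_jx_a(\kappa^a+je_i)^{k_j}$ modulo $\gamma_2(D_{n'})$. Multi-additivity gives
$$z\equiv[x_1(\kappa^1),\dots,y,\dots,x_c(\kappa^c)]\pmod K,$$
with $y$ in position $a$. Each of the $c$ entries has length $O(n)$. Hence $\ell(z)=O(n)$, which completes the induction.

\medskip
\emph{Adding a tree.} Let $\GG=\GG_1\times\Aut(\cT,\xi)$, and assume the proposition for $\GG_1$. Let $\Delta_1$ be the set of elements of $D$ projecting into a fixed compact open subgroup of $\GG_1$. Apply the proposition and \eqref{coset} to the projection of $w\in D_n$, and lift the resulting word. This gives $w=w'w''$ with $w'\in D$, $\|w'\|\le Cn$ and $w''\in\Delta_1$. As $w'\in D_{Cn}$, it suffices to bound $\ell$ on $\Delta_1\cap D_{Cn}$.

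If all $t_i$ are elliptic on $\cT$, then $X\cup\Theta$ fixes a vertex. So $\Delta_1$ is relatively compact, and we are done.

Otherwise some $t\in\Theta$ translates towards $\xi$ along a line $(v_j)_{j\in\Z}$, with $v_j\to\xi$ as $j\to+\infty$. Let $K_j$ be the stabilizer of $v_j$ in $\Delta_1$. These groups are relatively compact, increase with $j$, and exhaust $\Delta_1$. Each generator of $D_{Cn}$ fixes a vertex at distance $O(n)$ from $v_0$, and the ray from there to $\xi$. Hence $\Delta_1\cap D_{Cn}\subset K_{C'n}$ for some $C'$.

Since $t$ commensurates $\Delta_1$, we have $\Delta_1\subset Y_1\,t\Delta_1t^{-1}$ with $Y_1\subset\Delta_1$ finite, say $Y_1\subset K_{j_0}$. For $j>j_0$, this gives
$$K_j\subset Y_1\,tK_{j-1}t^{-1}.$$
So $\sup_{K_j}\ell\le\sup_{K_{j-1}}\ell+O(1)$. As $\ell$ is bounded on $K_{j_0}$, the proposition follows.
\end{proof}

\section{Closed subgroups and quotients}\label{closed}

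Using block diagonal embeddings, every triangular group is a closed subgroup of some $T(d,\C)\times\GG$, with $\GG$ as in Section~\ref{words}. Let $p_1,p_2$ be the two projections; we also regard the two factors as subgroups of the product. Let $\NN<\GG$ be generated by $\UU$ and the diagonal matrices with entries in $\cO^*$. It is an open normal subgroup, it is an increasing union of compact open subgroups, and $\GG/\NN$ is free abelian of finite rank.

Let $H$ be a closed compactly generated subgroup of $T(d,\C)\times\GG$. Passing to a closed cocompact subgroup or overgroup preserves compact generation and the quasi-isometry type. We may therefore do so in proving Theorem~\ref{dim}.

\subsection{Separating the archimedean part}

\begin{lem}\label{lie}
After such replacements, the closed normal subgroup $W=H\cap\NN$ contains $p_2([H,H])$, and $H/W$ is isomorphic to a closed cocompact subgroup of a connected solvable Lie group.
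\end{lem}

\begin{proof}
Among the closed subgroups containing $H$ cocompactly, choose one whose identity component has maximal dimension, and call it $H$. This makes sense because identity components lie in $T(d,\C)$.

Let $U_\C<T(d,\C)$ be the unipotent subgroup, regarded as a real algebraic group. By Malcev's theory \cite[Chapter~II]{R}, the Zariski closure of a closed subgroup of $U_\C$ is connected, contains that subgroup cocompactly, and is unchanged on passing to a subgroup of finite index.

Put $M=H\cap(U_\C\times\NN)$, so that $[H,H]\subset M$. For a compact open subgroup $V<\NN$, the group $\Lambda_V=p_1(H\cap(U_\C\times V))$ is closed. These groups are commensurable with one another, so they have the same Zariski closure $Z$. Consequently $Z$ is normalized by $H$ and contains $p_1(M)$.

Write $Z=\Omega\Lambda_V$ with $\Omega$ compact. The group $ZH$ lies in the closed set $(\Omega\times V)H$, so its closure contains $H$ cocompactly. By maximality, $Z\subset H$. It follows that $M=Z\times W$, which proves the first assertion.

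Let $L_0$ be the identity component, for the usual topology, of the real Zariski closure of $p_1(H)$. It has finite index in this closure. Since $Z$ is connected, Zariski closed and contains $p_1([H,H])$, it is a normal subgroup of $L_0$ with abelian quotient. The compactly generated abelian group $H/M$ is the product of some $\R^a\times\Z^b$ and a compact group. Passing to a cocompact subgroup containing $M$, we may assume that $p_1(H)\subset L_0$ and $H/M=\R^a\times\Z^b$.

The exponential map of $L_0/Z$ is onto, so the homomorphism $H/M\to L_0/Z$ extends to a continuous homomorphism $\theta:\R^{a+b}\to L_0/Z$. The Lie group
$$L=\{(g,x)\in L_0\times\R^{a+b}:\ gZ=\theta(x)\}$$
is an extension of $\R^{a+b}$ by $Z$, hence is connected and solvable. The homomorphism $h\mapsto(p_1(h),hM)$ has kernel $W$. Its image is the preimage in $L$ of $\R^a\times\Z^b$, which is closed and cocompact. The open mapping theorem concludes the proof.
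\end{proof}

\subsection{The kernel}

We assume the conclusion of Lemma~\ref{lie}. Let $S$ be a compact symmetric generating neighborhood of $1$ in $H$.

\begin{prop}\label{kernel}
There is $C$ such that $\langle W\cap S^n\rangle\subset S^{Cn}$ for all $n$.
\end{prop}

\begin{proof}
Let $\bar H$ be the closure of $p_2(H)$ in $\GG$, and let $\bar N=\bar H\cap\NN$. The group $\bar H$ is generated by $p_2(S)$ and any compact open subgroup. Choose $h_1,\dots,h_r\in H$ such that the elements $t_i=p_2(h_i)$ project to a basis of the free abelian group $\bar H/\bar N$. If $r=0$, then $\bar H$ and $W$ are compact and there is nothing to prove. Assume $r\ge1$, and define $\Theta$ as before.

The closed subgroup $W_0=W\cap\UU$ contains $[\bar H,\bar H]$. In the compactly generated abelian group $\bar H/W_0$, the closed subgroup $\bar N/W_0$ is a union of compact subgroups, hence is compact. Thus, if $V$ is the intersection of $\bar H$ with a large enough compact open subgroup of $\NN$, then:
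\begin{itemize}
\item $\bar N=W_0V$;
\item $V$ contains the commutators of pairs of elements of $\Theta$;
\item $p_2(S)\subset\Theta^kV$ for some $k\geq1$.
\end{itemize}
By compactness, there is a finite symmetric set $X\subset W_0$, containing these commutators, with $sVs^{-1}\subset XV$ for all $s\in\Theta$. Define $D_n$, $D$ and $\Gamma$ from these data. Note that $D\subset W$.

Put $V_g=gVg^{-1}$. For $s\in\Theta$ we have $V_{gs}\subset gXg^{-1}V_g$. Hence the set $D_{kn}V_g$ is the same for all $g\in\Theta^{kn}$. It is stable under right multiplication by each of these $V_g$, so
\begin{equation}\label{generated}
\langle V_g:g\in\Theta^{kn}\rangle\subset D_{kn}V.
\end{equation}

An element of $W\cap S^n$ lies in $\bar N\cap(\Theta^kV)^n$. It is therefore a product of elements of the groups $V_g$, $g\in\Theta^{kn}$, followed by a word of length at most $kn$ in $\Theta$ with zero exponent sums. Sorting this word as in the proof of \eqref{sort} writes it too as a product of elements of these $V_g$. So the left-hand side of \eqref{generated} contains $\langle W\cap S^n\rangle$.

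By Proposition~\ref{short} and \eqref{coset}, every $w\in\langle W\cap S^n\rangle$ can now be written $w=w'v$ with $w'\in D$, $\|w'\|=O(n)$ and $v\in V$. The inclusion $D\subset H$ and the assignment $t_i\mapsto h_i$ define a homomorphism $\Gamma\to H$, so $|w'|_S=O(n)$. Finally, $v$ lies in the compact subgroup $V\cap W$ of $H$, so $|v|_S=O(1)$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{dim}]
A connected solvable Lie group with a left-invariant Riemannian metric has finite Assouad--Nagata dimension \cite[Theorem~5.3]{HP}. By Lemma~\ref{lie}, so does $H/W$. We conclude by the usual Hurewicz-type argument (compare \cite{BDLM}), using left-invariant metrics.

Cover $H/W$ at scale $n$ by $k+1$ families of sets of diameter at most $Cn$, as in the definition. Split the preimage of each set into classes, two points being equivalent if they are joined inside that preimage by a chain with steps of length at most $n$. Distinct classes coming from one family are at distance greater than $n$.

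Let $y_0,\dots,y_l$ be such a chain. Write $y_0^{-1}y_i=w_ig_i$ with $w_i\in W$, $|g_i|_S\le Cn$ and $w_0=g_0=1$. Then
$$w_i^{-1}w_{i+1}=g_i\,(y_i^{-1}y_{i+1})\,g_{i+1}^{-1}\in W\cap S^{(2C+1)n}.$$
By Proposition~\ref{kernel}, $|w_l|_S=O(n)$. So all classes have diameter $O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be a compactly generated quotient of a closed subgroup $H$. Some compact neighborhood of $1$ in $H$ projects onto a generating set of $G$. Replacing $H$ by the open subgroup it generates, we may assume that $H$ is compactly generated.

The group $H$ is amenable, and it has $(P_{\diam})$ by Theorem~\ref{dim} and Lemma~\ref{stability}(a). By Lemma~\ref{metric} it has controlled F\o lner pairs. By Lemmas~\ref{metric} and~\ref{stability}(b),(c), this property passes to $G$ and is preserved by all the listed operations. The estimate on the profile follows from \eqref{test}.
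\end{proof}

\begin{proof}[Proof of Theorem~\ref{ges}]
Consider the class of amenable groups with $(P_{\ent})$. It contains the closed compactly generated subgroups of the groups $T(d,k)$, by Theorem~\ref{main}. By Lemmas~\ref{metric} and~\ref{stability}(b),(c), it is stable under finite products, quotients, closed compactly generated subgroups, and quasi-isometries between amenable groups. So it contains $G$. Now apply Lemma~\ref{stability}(d), Lemma~\ref{metric} and \eqref{test}.
\end{proof}

\section{Two counterexamples}\label{counter}

We prove Proposition~\ref{examples}. Let $G$ be finitely generated, and let $f$ satisfy $\|f\|_p=1$ and $\|f-\lambda(s)f\|_p\le\varepsilon$ for all $s\in S$. By H\"older's inequality, the probability measure $\nu=|f|^p$ satisfies $\|\nu-s\nu\|_1\le2p\varepsilon$. Hence
\begin{equation}\label{tv}
\|\nu-g\nu\|_1\le1\qquad\text{whenever }|g|_S\le1/(2p\varepsilon).
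\end{equation}

\subsection{Subgroups}

The group $\cH_k$ consists of the permutations of a disjoint union of $k$ rays that are eventually a translation on each ray. The finitely supported permutations form a normal subgroup $\Pi$ of $\cH_3$ with quotient $\Z^2$. Let $\Pi_n$ consist of those supported on the first $n$ points of each ray. For the standard generators, which shift by one step along a pair of rays, $\Pi\cap S^n\subset\Pi_n$. By \cite[Section~4]{BCMR}, the elements of $\Pi_n$ have length $O(n\log n)$ in $\cH_3$.

For $\alpha\in\Z^2$, let $g_\alpha$ be a lift of minimal length $|\alpha|$. Put $F_n=\bigcup_{|\alpha|\le n}g_\alpha\Pi_{4n}$. Then $S^nF_n\subset\bigcup_{|\alpha|\le2n}g_\alpha\Pi_{4n}$. So these are F\o lner pairs of radius $O(n\log n)$, and \eqref{test} gives $J^b_{\cH_3,p}(t)\succeq t/\log t$.

The subgroup $\cH_2$ acts on $\Z$, and is generated by the shift and an adjacent transposition. An element of length $R$ has at most $R$ inversions. For $1\le i<j\le n$, the transposition $(i\,j)$ has length $O(n)$, and left multiplication by it exchanges the set
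$$E_{ij}=\{x:\ x^{-1}(i)>x^{-1}(j)\}$$
with its complement. Let $f$ as above be supported in $S^R$, and take $n=\lfloor c/\varepsilon\rfloor$ with $c>0$ small. By \eqref{tv}, $\nu(E_{ij})\ge1/4$ for all such $i,j$. Summing gives $R\ge n(n-1)/8$. Hence $J^b_{\cH_2,p}(t)\preceq\sqrt t$.\qed

\subsection{Extensions}

Let $P=\mathbf F_2[x^{\pm1}]$, and let $\beta:P\times P\to P$ be the bi-additive map with $\beta(x^i,x^j)=x^{i+(j-i)^2}$. Let $N=P^4\times P$, with the group law
$$(u,z)(v,z')=\bigl(u+v,\ z+z'+u_1v_2+\beta(u_3,v_4)\bigr).$$
Multiplying the five coordinates by $(x,x^{-1},1,1,1)$ and by $(x,1,x,x,x)$ defines commuting automorphisms $s$ and $t$ of $N$. Put $G=N\rtimes\langle s,t\rangle$.

The subgroup $K=\{u_3=u_4=0\}\rtimes\langle s\rangle$ is normal, and $G/K=(\Z/2\Z)^2\wr\Z$. Both $K$ and $G/K$ are finitely generated subgroups of $T(3,P)$. Using the completions at $0$ and $\infty$, which are isomorphic, both embed discretely in $T(6,\mathbf F_2(\!(x)\!))$.

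We bound the profile by counting commuting involutions, in the manner of \cite{EZ}. The $n^2$ elements $(0,x^{i+l^2})$, for $0\le i<n\le l<2n$, are independent commuting involutions. Each is the commutator of two elements of length $O(n)$, given by $u_3=x^i$ and $u_4=x^{i+l}$. Take again $n=\lfloor c/\varepsilon\rfloor$.

By \eqref{tv} and the co-area formula, some nonempty level set $E$ of $\nu$ satisfies $\sum_g|E\mathbin\triangle gE|\le n^2|E|$, where $g$ runs over these involutions. The graph they induce on $E$ therefore has average degree at least $n^2/2$. It is a subgraph of a disjoint union of cubes, and a subgraph of a cube with average degree $\delta$ has at least $2^\delta$ vertices. So $|\Supp f|\ge2^{n^2/2}$, that is, $j_{G,p}(v)\preceq\sqrt{\log v}$.\qed

\end{document}
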